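\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\FOcard}{\mathsf{FO}_{\mathrm{card}}}
\newcommand{\AFO}{{+}\textsf{\upshape-inv-FO}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CQ}{\mathcal Q}

\title{Collapse and Non-Locality in Addition-Invariant First-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We investigate addition-invariant first-order logic. Its formulas may refer to a numbering of the universe and add the numbers, provided that the outcome is the same for all numberings.

Our main result is that on structures of bounded tree-depth this logic is exactly as expressive as first-order logic with tests for the size of the universe modulo fixed numbers. This answers a question of Eickmeyer, Elberfeld and Harwath. The same collapse holds on graphs of bounded shrub-depth.

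At logarithmic tree-depth the picture is different. Adapting a technique of Eickmeyer and Grohe for randomised logics, we show that for no $e$ are all addition-invariant queries Gaifman or Hanf local with radius $(\log n)^e$, and that some of them are not definable in order-invariant monadic second-order logic. For Gaifman locality this matches the upper bound known for arbitrary numerical predicates.
\end{abstract}

\section{Introduction}

An algorithm receives a finite structure with its elements numbered in some way. It may compute with these numbers as long as its answer does not depend on them. Invariant logics model this situation. An \emph{order-invariant} first-order formula may compare the numbers, an \emph{addition-invariant} formula may also add them, and an \emph{Arb-invariant} formula may apply arbitrary numerical predicates. Much is known about the two ends of this scale. Order-invariant formulas are Gaifman local with constant radius \cite{gs00}, and they are no stronger than plain first-order logic $\FO$ on trees \cite{bs09} and on structures of bounded tree-depth \cite{eeh17}. Arb-invariant formulas are Gaifman local with polylogarithmic radius, and this bound is tight \cite{amss12}.

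Addition-invariant first-order logic, $\AFO$, is less well understood. It contains $\FOcard$, the extension of $\FO$ by tests for the size of the universe modulo fixed numbers. Schweikardt and Segoufin \cite{ss10} proved that it contains nothing more on coloured sets, that is, on structures of tree-depth one. Eickmeyer, Elberfeld and Harwath \cite{eeh17} asked whether the same is true for all structures of bounded tree-depth. They pointed out that the composition method, on which their results for order-invariance rest, has no obvious extension to addition.

Our starting point is a mechanism from the work of Eickmeyer and Grohe \cite{eg11} on randomised logics. By a theorem of Lynch \cite{lyn82}, first-order logic with addition cannot count the elements of a suitably sparse set. It can do so once the rest of the structure supplies \emph{names} for the elements or the subsets of that set. In \cite{eg11} the names come from a random relation, sometimes together with a Boolean algebra, and a first-order formula checks that the naming has succeeded. We ask when a structure supplies such names under \emph{every} numbering, and we obtain results in both directions.

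We first show that no random relation is needed if most of the structure is a Boolean algebra. Whatever the numbering, a random cyclic shift moves a small set into the algebra and so gives its elements distinct bit strings. Since success can be checked, an existential quantifier can replace the random choice. As a consequence, $\AFO$ is not local with any fixed polylogarithmic radius, and it is not contained in order-invariant monadic second-order logic (Theorem~\ref{thm:nonlocal}).

We then prove that $\AFO$ and $\FOcard$ are equivalent on structures of bounded tree-depth and on graphs of bounded shrub-depth (Theorem~\ref{thm:main}). Here we have to prevent the naming. Almost all elements of a large structure of bounded tree-depth lie in groups of $N$ isomorphic sibling parts. We write the numbering as a table in which the members of each group occupy $N$ different rows and the same columns. The columns may carry an arbitrarily complicated structure, but this structure does not distinguish the $N$ rows. Lynch's theorem therefore applies to the row coordinate.

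\subsection*{Related work}

Schweikardt and Segoufin \cite{ss10} characterise the regular string languages definable in $\AFO$ and show that definable bounded, commutative and deterministic context-free languages are regular. Harwath and Schweikardt \cite{hs12} prove that the regular languages of ranked trees definable in $\AFO$ are those definable in $\FOcard$. The idea of shifting elements between two repeated parts of a structure while keeping its size fixed comes from \cite{ss10}. What is new here is that we can do so in an arbitrary surrounding structure of bounded tree-depth. Pruning equivalent subtrees is the standard way of obtaining kernels for trees of bounded height; cf.~\cite{gh15}.

The non-local queries of Anderson, van Melkebeek, Schweikardt and Segoufin \cite{amss12} use more arithmetic than addition, and those presented in \cite{hs16} use modulo counting quantifiers. We know of no earlier example that uses addition alone. Once the elements have names, we follow paths by hashing and iteration, in the manner of \cite{amss12}.

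\section{Preliminaries}

\subsection{Structures and Queries}

Structures are finite, nonempty and relational, with relations of positive arity. We write $V(A)$ for the universe of $A$, $|A|$ for its size, and $[a,b]$ for $\{a,\ldots,b\}$. Logarithms are binary. A \emph{numbering} of $A$ is a bijection $\nu\colon V(A)\to[0,|A|-1]$. It determines an expansion $A^\nu$ of $A$ by the order $\le$ and the ternary addition relation $+$ of the numbers.

The \emph{$r$-neighbourhood} of a tuple $\vec a$ is the substructure induced on the elements at distance at most $r$ from $\vec a$ in the Gaifman graph, with $\vec a$ distinguished. A query is \emph{Gaifman $f(n)$-local} if, in every structure of sufficiently large size $n$, it does not distinguish tuples with isomorphic $f(n)$-neighbourhoods. A class is \emph{Hanf $f(n)$-local} if, for sufficiently large $n$, it does not distinguish two structures of size $n$ between which some bijection preserves the isomorphism types of the $f(n)$-neighbourhoods of elements. For background, including Ehrenfeucht--Fra\"{\i}ss\'e games, see \cite{lib04}.

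\subsection{Logics}

A first-order formula that may use $\le$ and $+$ is \emph{addition-invariant on a class $\CC$} if, for every $A\in\CC$, the relation it defines in $A^\nu$ is the same for all numberings $\nu$. It is then regarded as a formula about $A$. The logic $\AFO$ consists of the formulas that are addition-invariant on all structures of their vocabulary. Order-invariant $\FO$ and order-invariant monadic second-order logic ($\MSO$) are defined in the same way, without $+$.

The sentences of $\FOcard$ are the Boolean combinations of first-order sentences and statements $|A|\equiv i\pmod r$. Such a statement is a congruence condition on the largest number, so $\FOcard$ is contained in $\AFO$.

We use two facts about addition. First, every subset of $\N$ that is first-order definable in $(\N,+)$ is ultimately periodic \cite{gs66}. The second fact is the following.

\begin{thm}[Lynch \cite{lyn82}]\label{thm:lynch}
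For every $k$ there are an infinite set $A_k\subseteq\N$ and a number $d_k$ with the following property. If $Q,Q'\subseteq A_k$ are finite and both have more than $d_k$ elements, then no first-order sentence of quantifier rank $k$ distinguishes $(\N,+,Q)$ from $(\N,+,Q')$.
\end{thm}

\subsection{Tree-depth and shrub-depth}

A structure $A$ has \emph{tree-depth} at most $d$ if there is a \emph{level function} $\lambda\colon V(A)\to[1,d]$ such that, for each $i$, every connected component of the Gaifman graph restricted to $\{x\mid\lambda(x)\ge i\}$ contains exactly one element of level $i$. This is the usual recursive definition, unfolded.

Let $\mathcal{SC}_0$ consist of the one-vertex graph. Let $\mathcal{SC}_{d+1}$ consist of the graphs obtained from a disjoint union of graphs in $\mathcal{SC}_d$ by complementing the edges within one set of vertices. Each $\mathcal{SC}_d$ is closed under nonempty induced subgraphs. A class of graphs has \emph{bounded shrub-depth} if and only if it is contained in some $\mathcal{SC}_d$ \cite{ghnoo19}.

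\begin{thm}[\cite{egt16,eeh17,gh15}]\label{thm:msofo}
Let $\CC$ be a class of structures of bounded tree-depth or a class of graphs of bounded shrub-depth. Then every $\MSO$-sentence is equivalent on $\CC$ to an $\FO$-sentence.
\end{thm}

\section{$\AFO$ is not local}\label{sec:nonlocal}

\begin{thm}\label{thm:nonlocal}
For every $e\ge1$ there are a class $\CA$ of structures of tree-depth $O(\log n)$ and a binary query $\CQ$, both definable in $\AFO$, such that
\begin{enumerate}
\item[(1)] $\CQ$ is not Gaifman $(\log n)^e$-local, even on $\CA$,
\item[(2)] $\CA$ is not Hanf $(\log n)^e$-local, and
\item[(3)] $\CA$ is not definable in order-invariant $\MSO$.
\end{enumerate}
\end{thm}

For $b\ge1$, let $B_b$ be the following $\{D,\sqsubseteq,\in,I\}$-structure.
\begin{itemize}
\item The unary relation $D$ contains $b$ \emph{digits}, which are linearly ordered by $\sqsubseteq$. We identify them with $0,\ldots,b-1$.
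\item The other $2^b$ elements, the \emph{codes}, are the subsets of $D$, and $\in$ is membership. A code $x$ has the \emph{value} $\sum_{i\in x}2^i$.
\item The binary relation $I$ links each digit $i$ to the code of value $i$.
\end{itemize}
These structures are first-order axiomatisable. The axioms say that $\in$ is extensional, that there is an empty code, that any digit can be added to any code, and that $I$ maps the first digit to the empty code and respects successors. The order of the values and their bit predicate are first-order definable in $B_b$. Hence so are addition, multiplication and exponentiation of values \cite{imm99,sch05}, and the number $\ell:=\lfloor\sqrt b\rfloor$. These definitions do not refer to a numbering.

Call a structure \emph{admissible} if it is the disjoint union of some $B_b$ and a directed graph $(U,E)$ that consists of one path and any number of cycles. Here $U$ is a unary relation. Admissibility is first-order definable, since the condition on $(U,E)$ says that all in- and out-degrees are at most one and that there is exactly one source.

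Now consider a numbering of an admissible structure of size $n$. Let $u\oplus s$ be the element whose number is the sum of the numbers of $u$ and $s$ modulo $n$. This operation is definable from $\le$ and $+$. A pair consisting of an element $s$ and a code of value $p\ge2$ is \emph{good} if
\begin{enumerate}
\item[(i)] $u\oplus s$ is a code for every $u\in U$,
\item[(ii)] the map $h$ that sends $u\in U$ to the value of $u\oplus s$ modulo $p$ is injective, and
\item[(iii)] $p^{\ell+1}<2^b$.
\end{enumerate}
Goodness is a first-order property of $(s,p)$ in the numbered structure.

\begin{lem}[Naming Lemma]\label{lem:naming}
For every $c\ge1$ there is a $b_c$ such that every admissible structure with $b\ge b_c$ and $|U|\le\ell^c+1$ has a good pair under every numbering.
\end{lem}

\begin{proof}
Let $m:=|U|\le b^{c/2}+1$ and choose $s$ uniformly at random. For each $u$ the element $u\oplus s$ is uniformly distributed, and only $m+b$ elements are not codes. So (i) fails with probability at most $m(m+b)/2^b$, which is less than $1$ for large $b$.

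Fix an $s$ that satisfies (i). The $m$ codes $u\oplus s$ are distinct. The product of the positive differences of their values is less than $2^{bm^2}$, so it has fewer than $bm^2$ prime divisors. Hence one of the first $bm^2$ primes $p$ satisfies (ii); this is the hashing argument of \cite{fks84}. By Chebyshev's bound, $p\le b^{O(c)}$. Thus $p^{\ell+1}\le2^{O(c\sqrt b\log b)}$, which gives (iii) for large $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlocal}]
Let $c:=2e+1$. Let $A_{k,b}$ be the admissible structure whose graph is a single path with $k$ edges, and let $\CA$ be the class of all structures isomorphic to some $A_{k,b}$ with $b\ge b_c$ and $k\le\ell^c$. Deleting the $b$ digits leaves isolated codes and the path, so these structures have tree-depth $O(\log n)$. Let $\CQ(A)$ be the reachability relation of $(U,E)$ if $A\in\CA$, and empty otherwise.

Given a good pair, we define formulas $\delta_i(x,y)$ for $x,y\in U$. Let $\delta_0(x,y)$ be $x=y\vee Exy$. Let $\delta_{i+1}(x,y)$ say that there is a code whose value has base-$p$ digits $w_0,\ldots,w_\ell$ with $w_0=h(x)$, $w_\ell=h(y)$ and
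\[
\forall j<\ell\;\exists u,u'\in U\;\big(h(u)=w_j\wedge h(u')=w_{j+1}\wedge\delta_i(u,u')\big).
\]
By (iii) every sequence of $\ell+1$ residues is represented by a code, and by (ii) a residue names at most one vertex. So, by induction, $\delta_i(x,y)$ holds if and only if $y$ can be reached from $x$ in at most $\ell^i$ steps.

Consider the sentence stating that the structure is admissible, that $b\ge b_c$, and that for some good pair $\delta_c$ holds between the source and every vertex of $U$. If it is true under some numbering, then the structure is in $\CA$. If the structure is in $\CA$, then by Lemma~\ref{lem:naming} the sentence is true under every numbering. So it is addition-invariant and defines $\CA$. Adding the conjunct $Ux\wedge Uy\wedge\delta_c(x,y)$ within the scope of the good pair gives a definition of $\CQ$.

For (1) and (2), let $k:=\ell^c$ and $r:=\lfloor k/8\rfloor$. For large $b$, the size $n$ of $A_{k,b}$ is at most $2^{b+1}$, and $r\ge(b+1)^e\ge(\log n)^e$. Call the vertices of the path $0,\ldots,k$. The pairs $(2r,6r)$ and $(6r,2r)$ have isomorphic $r$-neighbourhoods, but only the first is in $\CQ(A_{k,b})$. This proves (1). Now replace the edges $(2r,2r+1)$ and $(6r,6r+1)$ by $(2r,6r+1)$ and $(6r,2r+1)$. This splits off a cycle of length $4r$, so the result is not in $\CA$. But every element keeps the isomorphism type of its $r$-neighbourhood. This proves (2).

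For (3) we argue as in \cite[Section~4.2]{eg11}. Order $A_{k,b}$ by listing the path in its natural order, followed by $B_b$. For every $q$ there are $k,k'\ge1$ such that the ordered paths with $k+jk'$ edges, $j\ge0$, all satisfy the same $\MSO$-sentences of quantifier rank $q$. By the composition theorem for ordered sums \cite{mak04}, the same is true of the ordered structures $A_{k+jk',b}$, for each fixed $b$. If $b$ is large, then $A_{k,b}\in\CA$, whereas $A_{k+jk',b}\notin\CA$ for large $j$.
\end{proof}

Every Arb-invariant formula is Gaifman $(\log n)^e$-local for some $e$ \cite{amss12}, so (1) is best possible. Since order-invariant $\MSO$ can test the size of the universe modulo fixed numbers, (3) has the following consequence.

\begin{cor}
$\AFO$ is strictly more expressive than order-invariant $\FO$ with tests for the size of the universe modulo fixed numbers.
\end{cor}

\section{$\AFO$ is contained in $\FOcard$ on trees of bounded height}\label{sec:trees}

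Let $\Sigma$ be a finite alphabet. An \emph{$h$-tree} is a finite rooted unordered tree all of whose leaves have depth $h$ and carry a label from $\Sigma$. Its \emph{size} $|T|$ is the number of its leaves. A node has \emph{height} $i$ if its subtree is an $i$-tree.

For $d\ge1$ we regard a $d$-tree as a structure whose universe is the set of \emph{leaves}. It has a unary relation for each label and equivalence relations $\sim_1,\ldots,\sim_d$, where $x\sim_i y$ if $x$ and $y$ have the same ancestor of depth $i$. Thus the nodes of depth $i$ are the classes of $\sim_i$, and first-order formulas can quantify over nodes by means of representatives.

\begin{thm}\label{thm:trees}
Every first-order sentence that is addition-invariant on the class of $d$-trees is equivalent on this class to an $\FOcard$-sentence.
\end{thm}

For the rest of the section we fix $\Sigma$, $d$ and such a sentence $\varphi$, of quantifier rank $q$. We write $T\approx T'$ if $\varphi$ has the same truth value in the $d$-trees $T$ and $T'$. We first show that certain exchanges of subtrees preserve $\approx$. We then use them to bring every large tree into a normal form to which Presburger arithmetic applies.

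\subsection{Exchanging subtrees}

For $N\ge2$ and $Z\subseteq[0,N-1]$, let $R_{N,Z}$ be the structure on $[0,N]$ with the order, the ternary relations $i+j=k$ and $i+j+1=k$, and the unary relations $\{N\}$ and $Z$.

\begin{lem}\label{lem:rows}
There are $N\ge2$ and $Z_0,Z_1\subseteq[0,N-1]$ with $|Z_1|=|Z_0|+1$ such that Duplicator wins the $q$-round Ehrenfeucht--Fra\"{\i}ss\'e game on $R_{N,Z_0}$ and $R_{N,Z_1}$.
\end{lem}

\begin{proof}
Let $Q\subseteq\N$ be finite with maximum $N\ge2$. Then $R_{N,Q\setminus\{N\}}$ is definable in $(\N,+,Q)$ by formulas that do not depend on $Q$. So sentences of rank $q$ about the former structure translate into sentences of some fixed rank $k$ about the latter. In Theorem~\ref{thm:lynch}, take a set $Q_1\subseteq A_k$ of size $d_k+3$, and obtain $Q_0$ by deleting its least element. Let $N$ be their common maximum and $Z_i:=Q_i\setminus\{N\}$.
\end{proof}

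We fix these $N$, $Z_0$ and $Z_1$. A \emph{bundle} in a tree is a set of $N$ nodes that have a common parent and isomorphic subtrees. It \emph{covers} the leaves of these subtrees. Bundles are \emph{disjoint} if they cover disjoint sets of leaves.

\begin{lem}\label{lem:bundles}
For every $h\ge0$, every finite alphabet and every $\epsilon>0$, each $h$-tree of sufficiently large size $n$ has pairwise disjoint bundles that cover all but at most $\epsilon n$ leaves.
\end{lem}

\begin{proof}
We use induction on $h$. For $h=0$ there are no trees of size greater than $1$. Let $h>0$, and let $m$ be a size from which on the claim holds for $h-1$ and $\epsilon/2$. Consider the subtrees at the children of the root. In those of size at least $m$, the induction hypothesis leaves at most $\epsilon n/2$ leaves uncovered in total. The others belong to a bounded number $a$ of isomorphism types. We group them into bundles until fewer than $N$ of each type remain. This leaves at most $aNm$ further leaves uncovered, and $aNm\le\epsilon n/2$ for large $n$.
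\end{proof}

A \emph{graft} on a $d$-tree $G$ is a finite list $X$ of pairs $(p,\alpha)$, where, for some $h$, $p$ is a node of $G$ of height $h+1$ and $\alpha$ is an $h$-tree. Its size $|X|$ is the sum of the sizes of the trees $\alpha$. We obtain the $d$-tree $G+X$ by attaching, for each pair in the list, a new copy of $\alpha$ below $p$. Expressions such as $G+aX+bY$ denote repeated attachment.

\begin{lem}[Exchange Lemma]\label{lem:exchange}
For every $w$ there is a number $n(w)$ with the following property. If $G$ is a $d$-tree with $|G|\ge n(w)$, and $X,Y$ are grafts on $G$ with $|X|=|Y|\le w$, then
\[
G+(N+1)X+NY\;\approx\;G+NX+(N+1)Y.
\]
\end{lem}

\begin{proof}
Let $H:=G+(|Z_0|+1)X+(N-|Z_0|)Y$. For $Z\subseteq[0,N-1]$ let
\[
T_Z:=H+(N-|Z|)X+|Z|Y.
\]
The two trees in the statement are $T_{Z_0}$ and $T_{Z_1}$.

At most $2w$ nodes $p$ occur in $X$ and $Y$. Choose a leaf of $H$ below each of them, and temporarily give each chosen leaf a new label of its own. Apply Lemma~\ref{lem:bundles} to the result, with $\epsilon=1/(N+1)$ and an alphabet of size $|\Sigma|+2w$; this determines $n(w)$. A leaf with a unique label cannot be covered. So we obtain disjoint bundles of $H$ such that none of the nodes $p$ lies in a bundled subtree. Let $E$ be the number of uncovered leaves, and put
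\[
M_0:=\frac{|H|-E}{N},\qquad M:=M_0+|X|.
\]
Since $E\le|H|/(N+1)$, we have $E\le M_0\le M$.

We now number the leaves of $T_Z$. The number $jM+c$ with $0\le c<M$ is said to lie in \emph{row} $j$ and \emph{column} $c$.
\begin{itemize}
\item List the subtrees of each bundle as $S_0,\ldots,S_{N-1}$ and fix isomorphisms from $S_0$ to each $S_j$. Every leaf of $S_0$ receives a column $c<M_0$ of its own, and its image in $S_j$ is placed in row $j$ of that column.
\item Fix bijections from the leaves of $X$, and from the leaves of $Y$, to $[M_0,M-1]$. In these columns, row $j<N$ holds a copy of $Y$ if $j\in Z$, and a copy of $X$ otherwise.
\item The uncovered leaves of $H$ fill the columns $0,\ldots,E-1$ of row $N$.
\end{itemize}
All choices are made independently of $Z$. The result is a numbering of $T_Z$ by $[0,NM+E-1]$.

The \emph{kind} of a row $j$ records whether $j=N$ and whether $j\in Z$. We claim that the labels of two leaves and the relations $\sim_i$ between them are determined, in the same way for all $Z$, by
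\begin{equation}\label{eq:data}
\text{their columns, the kinds of their rows, and whether their rows are equal.}
\end{equation}
To see this, let the \emph{pieces} of $T_Z$ be the bundled subtrees, the subtrees attached to $H$, and the uncovered leaves. The \emph{anchor} of a piece is the parent of its root. Anchors are nodes of $H$, and no anchor lies in a piece. The label of a leaf and the anchor of its piece depend only on its column and the kind of its row. Each piece lies within one row. For two leaves in the same row, their columns and the kind of the row determine whether they are in the same piece and, if so, the depth of their least common ancestor. For two leaves in different pieces, the least common ancestor is that of the two anchors. This proves the claim.

Duplicator now plays $q$ rounds on the numbered trees $T_{Z_0}$ and $T_{Z_1}$ as follows. If Spoiler picks $jM+c$, she finds the answer $j'$ to $j$ in the game of Lemma~\ref{lem:rows} and picks $j'M+c$. This element exists, because $j'=N$ if and only if $j=N$. Her strategy preserves the data \eqref{eq:data}, and hence the relations of the trees. It preserves the order, which is lexicographic in row and column. It also preserves addition, because $(j_1M+c_1)+(j_2M+c_2)=j_3M+c_3$ holds if and only if
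\[
(c_1+c_2=c_3\text{ and }j_1+j_2=j_3)\quad\text{or}\quad(c_1+c_2=c_3+M\text{ and }j_1+j_2+1=j_3).
\]
So $\varphi$ has the same truth value in the two numbered trees. By invariance, $T_{Z_0}\approx T_{Z_1}$.
\end{proof}

Note that $N$ depends only on $\varphi$. It does not depend on the sizes of the subtrees that are exchanged.

\subsection{A normal form}

Let $t:=N+1$. We define the \emph{kernel} $\ker(v)$ of a node $v$, up to isomorphism, by induction on its height. The kernel of a leaf is the leaf with its label. For an inner node $p$, let $m(p,\alpha)$ be the number of its children with kernel $\alpha$. Then $\ker(p)$ consists of a root with $\min(t,m(p,\alpha))$ copies of each $\alpha$ below it. The kernel of a tree is that of its root. There are only finitely many kernels of height at most $d$; let $W$ be the largest of their sizes. The \emph{excess} of a $d$-tree $T$ is the vector $z(T)$ with
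\[
z_\alpha(T):=\sum_{p}\max\big(0,\,m(p,\alpha)-t\big),
\]
where $p$ ranges over all inner nodes of $T$.

For each kernel $K$ of height $d$ we make the following choices once. A \emph{skeleton} $S$ of $K$ is built from the root downwards: it contains the root and, for each of its inner nodes, exactly one child of each isomorphism type that occurs there. So $S$ is closed under ancestors, and every subtree of $K$ is isomorphic to a subtree rooted in $S$. Call $\alpha$ \emph{saturated} in $K$ if some node of $K$ has $t$ children whose subtrees are isomorphic to $\alpha$. For each saturated $\alpha$ we fix such a node $p_\alpha$ in $S$. For a vector $z$ of natural numbers indexed by the saturated trees, we let
\[
K[z]:=K+\sum_\alpha z_\alpha\,(p_\alpha,\alpha).
\]
If $T$ has kernel $K$, then the kernel of every node of $T$ occurs as a subtree of $K$. Hence $z_\alpha(T)>0$ only if $\alpha$ is saturated in $K$, and $K[z(T)]$ is defined.

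\begin{lem}\label{lem:normal}
Let $T$ be a $d$-tree with kernel $K$. Then $|K[z(T)]|=|T|$. If $|T|\ge n(W)+(2N+1)W$, then $T\approx K[z(T)]$.
\end{lem}

\begin{proof}
Whenever $m(p,\alpha)>t$, declare $m(p,\alpha)-t$ of the children of $p$ with kernel $\alpha$ to be \emph{surplus}. So there are $z_\alpha(T)$ surplus nodes with kernel $\alpha$. For any node $x$, deleting the subtrees at all surplus nodes strictly below $x$ turns the subtree at $x$ into a copy of $\ker(x)$. For the root this gives a copy of $K$ inside $T$, which we identify with $K$.

We process the surplus nodes one at a time, in order of nondecreasing height. To process $v$, we detach it together with its current subtree and attach it below $p_\alpha$, where $\alpha=\ker(v)$. Kernels always refer to the original tree. Each step yields a $d$-tree of size $|T|$, and the nodes of $K$ never move.

Suppose that a node $v$ of height $h$ is about to be processed. Then every node $x\notin S$ of height at most $h$ has a current subtree isomorphic to $\ker(x)$. Indeed, all surplus nodes strictly below $x$ have left, and nothing has been attached at or below $x$, because $S$ is closed under ancestors. In particular, the subtree that is moved is a copy of $\alpha$, and later steps do not change it. So the process ends with $K[z(T)]$, which proves the first assertion.

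It remains to show that the step for $v$ preserves $\approx$. Let $p$ be the parent of $v$; we may assume that $p\ne p_\alpha$. Each of $p$ and $p_\alpha$ has $t=N+1$ children with kernel $\alpha$ that are not surplus, and at most one of these is in $S$. So each has $N$ such children whose current subtrees are copies of $\alpha$. Delete these $2N$ subtrees and the subtree at $v$. Both $p$ and $p_\alpha$ keep a child, so the result is a $d$-tree $G$, and $|G|\ge n(W)$. With $X:=(p,\alpha)$ and $Y:=(p_\alpha,\alpha)$, the step leads from $G+(N+1)X+NY$ to $G+NX+(N+1)Y$. Lemma~\ref{lem:exchange} applies.
\end{proof}

Let $t':=2W(N+1)$. The \emph{truncation} of a vector $z$ is the vector with entries $\min(z_\alpha,t')$.

\begin{lem}\label{lem:balance}
Let $K$ be a kernel of height $d$, and let $z,z'$ have the same truncation. If
\[
|K[z]|=|K[z']|\ge n(2W^2)+2W^2(2N+1),
\]
then $K[z]\approx K[z']$.
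\end{lem}

\begin{proof}
We use induction on $\sum_\alpha|z_\alpha-z'_\alpha|$, and we may assume that $z\ne z'$. Form a collection of integers with $z_\alpha-z'_\alpha$ copies of $|\alpha|$ whenever $z_\alpha>z'_\alpha$, and $z'_\alpha-z_\alpha$ copies of $-|\alpha|$ whenever $z'_\alpha>z_\alpha$. Its sum is $0$. We apply the usual pigeonhole argument for zero sums. List the integers by taking a positive one whenever the partial sum is at most $0$, and a negative one otherwise. All partial sums then lie in $[-W+1,W]$. So some nonempty subcollection of at most $2W$ integers has sum $0$.

Let $x_\alpha$ and $y_\alpha$ count the positive and the negative members of this subcollection that stem from $\alpha$. The grafts
\[
X:=\sum_\alpha x_\alpha\,(p_\alpha,\alpha)\qquad\text{and}\qquad Y:=\sum_\alpha y_\alpha\,(p_\alpha,\alpha)
\]
have the same size, which is at most $2W^2$. The vectors $x$ and $y$ have disjoint supports. On these supports $z_\alpha\ne z'_\alpha$, and therefore $z_\alpha,z'_\alpha\ge t'$. So $G:=K[z-(N+1)x-Ny]$ is defined, and $|G|\ge n(2W^2)$. Lemma~\ref{lem:exchange} gives $K[z]\approx K[z-x+y]$. The vector $z-x+y$ lies coordinatewise between $z$ and $z'$, so it has the same truncation. It is closer to $z'$ than $z$ is, and the size of the tree is unchanged. The induction hypothesis completes the proof.
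\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
The \emph{profile} of a $d$-tree $T$ consists of its kernel and the truncation of $z(T)$. There are finitely many profiles, and each is first-order definable. Indeed, by induction on the height, a formula can say that a node has a given kernel. Moreover, $z_\alpha(T)\ge i$ holds if and only if there are $i$ distinct nodes with kernel $\alpha$ each of which has $t$ siblings with kernel $\alpha$ outside these $i$ nodes.

Fix a profile that is shared by infinitely many non-isomorphic trees, and let $K$ be its kernel. Since $|T|=|K|+\sum_\alpha z_\alpha(T)\,|\alpha|$, its truncated vector has the entry $t'$ at some $\beta$. For each residue modulo $|\beta|$ that occurs as the size of a tree with this profile, choose one such tree and let $z$ be its excess. Obtain $z^{(k)}$ from $z$ by adding $k$ to the entry at $\beta$. Every sufficiently large tree $T$ with this profile and residue has the size of $K[z^{(k)}]$ for some $k\ge0$. By Lemmas~\ref{lem:normal} and~\ref{lem:balance},
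\[
T\approx K[z(T)]\approx K[z^{(k)}].
\]

Number $K[z^{(k)}]$ by listing the leaves of the fixed tree $K[z]$ first and then those of the $k$ new copies of $\beta$, one copy after another and each in the same order. The labels and the relations $\sim_i$ are then described by comparisons with constants and by quotients and remainders modulo the constant $|\beta|$. So the numbered tree is definable in $(\N,+)$ with $k$ as a parameter. It follows that the set of all $k$ with $K[z^{(k)}]\models\varphi$ is definable in $(\N,+)$, and hence ultimately periodic.

Only finitely many profiles and residues occur. So there is an $r\ge1$ such that, for all sufficiently large $T$, the truth of $\varphi$ depends only on the profile of $T$ and on $|T|$ modulo $r$. Each of the finitely many remaining trees is described up to isomorphism by a first-order sentence. Hence $\varphi$ is equivalent on $d$-trees to an $\FOcard$-sentence.
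\end{proof}

\section{Bounded tree-depth and bounded shrub-depth}

We can now answer the question from \cite{eeh17}.

\begin{thm}\label{thm:main}
Let $\CC$ be a class of $\tau$-structures of bounded tree-depth or a class of graphs of bounded shrub-depth. Then the sentences of $\AFO$ and of $\FOcard$ define the same subclasses of $\CC$.
\end{thm}

The proof passes from a structure to a tree and back, without changing the universe. In the case of graphs, $\tau$ consists of the edge relation.

\begin{lem}\label{lem:encoding}
For $\CC$ as in Theorem~\ref{thm:main} there are $d$ and $\Sigma$, together with
\begin{itemize}
\item first-order formulas that define a $\tau$-structure $J(T)$ on the leaves of each $d$-tree $T$, and
\item $\MSO$-formulas $\theta_1(x,y),\ldots,\theta_d(x,y)$ over $\tau$ with free set variables $(X_a)_{a\in\Sigma}$,
\end{itemize}
such that every $A\in\CC$ has a labelling $(X_a)_{a\in\Sigma}$ that forms, with the relations defined by the $\theta_i$, a $d$-tree $T$ with $J(T)=A$.
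\end{lem}

\begin{proof}
First let $A$ have tree-depth at most $d$, with level function $\lambda$. Put $x\sim_i y$ if $x=y$ or if $x$ and $y$ are in the same component of the Gaifman graph restricted to the levels $\ge i$. These equivalence relations are nested, $\sim_d$ is equality, and they are $\MSO$-definable from the levels.

For $i\le\lambda(x)$, let $a_i(x)$ be the unique element of level $i$ with $a_i(x)\sim_i x$. If $y$ is adjacent to $x$ and $\lambda(y)\le\lambda(x)$, then $y=a_{\lambda(y)}(x)$. So every tuple in a relation of $A$ has the form $(a_{i_1}(x),\ldots,a_{i_k}(x))$, where $x$ is its entry of greatest level. Label $x$ by $\lambda(x)$ and the set of all $(R,i_1,\ldots,i_k)$ such that this tuple is in $R$. Then $R(y_1,\ldots,y_k)$ holds if and only if the label of some $x$ contains some $(R,i_1,\ldots,i_k)$ with $\lambda(y_j)=i_j$ and $y_j\sim_{i_j}x$ for all $j$. This is the first-order definition of $J$.

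Now let $A\in\mathcal{SC}_d$, where $d\ge1$. Let $G_0:=A$, and let $\sim_0$ relate all vertices. Given sets $P_1,\ldots,P_d$ of vertices, obtain $G_i$ from $G_{i-1}$ by complementing the adjacency of all distinct $x,y\in P_i$ with $x\sim_{i-1}y$. Let $\sim_i$ be connectivity in $G_i$. These relations are nested and $\MSO$-definable from the sets $P_i$. Treating each $\sim_{i-1}$-class separately, we can choose $P_i$ so that every component of $G_i$ is in $\mathcal{SC}_{d-i}$. Then $G_d$ has no edges, and $\sim_d$ is equality. Label $x$ by $\{i\mid x\in P_i\}$. Distinct vertices $x,y$ are adjacent in $A$ if and only if the number of $i$ with $x,y\in P_i$ and $x\sim_{i-1}y$ is odd. This defines $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We know that $\FOcard$ is contained in $\AFO$. Conversely, let $\varphi$ be an $\AFO$-sentence. Replacing its $\tau$-atoms by the formulas that define $J$ gives a sentence that is addition-invariant on $d$-trees, because $T$ and $J(T)$ have the same universe. By Theorem~\ref{thm:trees} there are $r\ge1$ and first-order sentences $\psi_0,\ldots,\psi_{r-1}$ such that, for every $d$-tree $T$ with $|T|\equiv i\pmod r$,
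\[
J(T)\models\varphi\iff T\models\psi_i.
\]
Let $\chi_i$ be the $\MSO$-sentence over $\tau$ that says the following about a structure $A$: there are sets $(X_a)_{a\in\Sigma}$ which form, with the relations defined by $\theta_1,\ldots,\theta_d$, a $d$-tree $T$ such that $J(T)=A$ and $T\models\psi_i$. By Lemma~\ref{lem:encoding}, every $A\in\CC$ with $|A|\equiv i\pmod r$ satisfies $\varphi$ if and only if it satisfies $\chi_i$. By Theorem~\ref{thm:msofo}, each $\chi_i$ is equivalent on $\CC$ to a first-order sentence $\chi'_i$. So $\varphi$ is equivalent on $\CC$ to
\[
\bigvee_{i<r}\big(|A|\equiv i\ (\mathrm{mod}\ r)\ \wedge\ \chi'_i\big).\qedhere
\]
\end{proof}

\section{Summary and Open Problems}

Both of our results turn on whether the bulk of a structure can provide names for a small part of it. A large Boolean algebra does so under every numbering, and $\AFO$ then has the same polylogarithmic range of locality radii as Arb-invariant first-order logic. Structures of bounded tree-depth or shrub-depth have a numbering that prevents this, and there addition reveals no more than the size of the universe modulo fixed numbers.

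The collapse proof needs many isomorphic parts that are attached to the rest of the structure in the same way. A large grid or expander need not have such parts, and it does not contain the algebra used in Section~\ref{sec:nonlocal} either. So our methods do not decide whether $\AFO$ is Gaifman local with constant radius on all planar graphs, or on all graphs of bounded degree.

We have also made no attempt to bound the size of the sentence given by Theorem~\ref{thm:main}. It would be interesting to compare the succinctness of $\AFO$ on structures of bounded tree-depth with the bounds obtained for order-invariant logics in \cite{eeh17}.

\end{document}
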